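\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The local limit of random 3-connected maps]{The local limit of random 3-connected maps\\
{\footnotesize or \emph{How to ignore the hexagon}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry used binary trees to grow, by local moves, a sequence of random planar maps with an almost sure limit $G_\infty$. He proved that $G_\infty$ is the distributional local limit of uniformly random rooted 3-connected maps. We give a short proof. Being 3-connected does not depend on the position of the root, and a variance computation with Catalan numbers shows that such a property is asymptotically independent of the root's neighbourhood. The almost sure convergence follows from one deterministic observation about the closure bijection.
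\end{abstract}
\maketitle

\section{Introduction}

Many random objects are best sampled by rejection: draw from a larger class with a good encoding, and accept if the result has the desired property. To extract a local limit from such a sampler, one must show that acceptance reveals nothing about the neighbourhood of the root. One way is to find the place where acceptance is decided, and to decouple it from the root. But if acceptance does not depend on where the root is, that place need not be found. A law of large numbers is enough.

Three-connected planar maps are a case in point. Fusy, Poulalhon and Schaeffer \cite{FPS} sample them by closing a binary tree into a quadrangulation of a hexagon, adding a diagonal, and rejecting if this creates a separating 4-cycle. Addario-Berry \cite{AB} fed the growing binary tree of Luczak and Winkler \cite{LW} into this sampler. He obtained rooted maps $(G_n,n\ge1)$, each a local modification of the one before, which are 3-connected with probability tending to $2^8/3^6$ and which converge almost surely to a map $G_\infty$. His main theorem is that $G_\infty$ is the local limit in distribution of uniform rooted 3-connected maps, and is itself 3-connected. We reprove all of these statements. Our external inputs are those of \cite{AB}: the closure bijection, the growing tree, and classical facts about 3-connected maps. No result proved in \cite{AB} is used.

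The argument in \cite{AB} goes the first way. It confines the possible separating cycles to nodes of nearly minimal label, cuts the tree so as to separate those nodes from the root, and compares the closures of the two pieces with the closure of the whole. We know of no other published proof; Stufler \cite{Stu} obtains local limits of related models through a chain of core decompositions, and refers to \cite{AB} for this one. We go the second way, and replace these steps by the two moments in \eqref{eq:moments}.

The ingredients are familiar. The construction, its labels and the random walk along the infinite path all come from \cite{AB}. Trapping the closure between two extreme labels is a usual way to show that such bijections are continuous; see \cite{Ste,Tok}. The law of large numbers for fringe subtrees goes back to Aldous \cite{Ald}, and Stufler \cite{Stu} uses the fact that such laws pass to contiguous models of maps. Our contribution is to notice that these ideas remove any need to study the hexagon.

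Section~\ref{sec:closure} recalls the closure and checks that growth is local. Section~\ref{sec:growing} proves almost sure convergence, and Section~\ref{sec:three} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some remarks.

\section{Definitions}

Maps are connected and planar, and are described by the cyclic order of the edges at each vertex. A \emph{rooted} map has a distinguished oriented edge, whose tail is the root vertex. For $R\ge2$, let $M^{<R}$ be the rooted submap of $M$ induced by the vertices at distance less than $R$ from the root vertex. Locally finite rooted maps $M_n$ \emph{converge} to $M$ if, for each $R$, we have $M_n^{<R}=M^{<R}$ for all large $n$. For random maps, \emph{local weak convergence in distribution} means that $\p{M_n^{<R}\in\cS}\to\p{M^{<R}\in\cS}$ for every $R$ and every set $\cS$ of finite rooted maps. A map is \emph{3-connected} if it is simple, has at least four vertices, and cannot be disconnected by deleting at most two vertices.

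All faces of a \emph{quadrangulation} have degree four. The same holds for a \emph{quadrangulation of the hexagon}, except that the outer face is bounded by a 6-cycle. Either kind of map is \emph{irreducible} if it is simple, has at least four faces, and has no 4-cycles other than face boundaries.

Colour a rooted quadrangulation $Q$ properly in black and white, with the root vertex black. Join the two black corners of each face, and let $G$ be the map formed by these new edges, rooted at the one that leaves the root vertex just to the left of the root edge. The white vertices of $Q$ correspond to the faces of $G$. This \emph{angular correspondence} is a bijection between rooted quadrangulations with $m$ faces and rooted maps with $m$ edges, and $G$ is 3-connected if and only if $Q$ is irreducible \cite[Theorem 3.1]{FPS}. By Tutte \cite{Tut}, the number of rooted 3-connected maps with $m$ edges satisfies
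\begin{equation}\label{eq:tutte}
p_m\sim \frac{2}{3^5\sqrt{\pi}}\,4^m m^{-5/2}.
\end{equation}

A \emph{binary tree} is a plane tree whose vertices have degree three (\emph{nodes}) or one (\emph{buds}). Edges at buds are \emph{stems}, and the others are \emph{inner edges}. A tree with $n\ge1$ nodes has $n+2$ stems and $n-1$ inner edges, hence $4n+2$ oriented edges. Cutting an edge at its midpoint splits the tree into two \emph{branches}. A finite branch is either a single bud, or a \emph{top} node carrying an ordered pair of branches. So a branch with $k$ nodes has $k+1$ buds, and the number of such branches is the Catalan number $C_k\sim 4^k/(\sqrt\pi\,k^{3/2})$.

Let $\cT_n$ be the set of binary trees with $n$ nodes, rooted at an arbitrary oriented edge. Cutting the root edge shows that $|\cT_n|=\sum_k C_kC_{n-k}=C_{n+1}$.

\section{Closure and growth for trees and maps}\label{sec:closure}

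\subsection{The closure bijection}
Let $T$ be a binary tree with $n$ nodes. Walk around $T$ with the outer face on the left, forever in both directions of time, and list the visits to corners of nodes. Between consecutive visits, the walk either follows one side of an inner edge or goes around a stem. Give the visits integer \emph{labels} which drop by $1$ in the first case and rise by $2$ in the second. The labels are defined up to an additive constant, and a full turn adds $2(n+2)-2(n-1)=6$. The \emph{height} of a visit to a stem is the label just before it.

Draw a hexagon around $T$, and number its vertices modulo $6$ in the direction of the walk. The \emph{closure} of $T$ is formed by the following rule.
\begin{quote}
A stem of height $h$ is attached, by its bud, to the first later corner with label $h-1$. If there is no such corner, it is attached to vertex $h-1$ of the hexagon.
\end{quote}
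All visits to a stem give the same result. Stems are drawn along the walk without crossing, so those with a common destination are ordered there according to the walk.\footnote{This is the form of the rule used in \cite{AB}. In \cite{FPS}, up to a reflection, one repeatedly joins a stem followed by three edge sides to the end of the third side, and then attaches the remaining stems to the hexagon in the only way that makes all inner faces quadrangles. The rules agree. Each move replaces the increments $+2,-1,-1,-1$ by $-1$, and hides only labels at least as large as the height of the stem. When no move remains, consecutive free stems are separated by $j\le2$ sides. So no later label is below the height of a free stem, consecutive heights differ by $2-j$, and the face between the two stems has degree $2+j+(2-j)=4$.}
Since labels decrease only by unit steps,
\begin{equation}\label{eq:above}
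\text{all labels after a stem of height $h$ and before its destination are at least $h$.}
\end{equation}

\begin{thm}[{\cite[Theorems 4.7 and 4.8]{FPS}}]\label{thm:fps}
For $n\ge1$, the closure is a bijection from $\cT_n$ to the set of irreducible quadrangulations of the hexagon with $n+6$ vertices, rooted at an oriented edge not on the hexagon.
\end{thm}

For $i\in\{0,1,2\}$, add to the closure of $T$ a \emph{diagonal} through the outer face, joining hexagon vertices $i$ and $i+3$. The result is a simple rooted quadrangulation $Q(T,i)$ with $n+4$ faces. Write $G(T,i)$ for the corresponding map with $n+4$ edges.

\subsection{Bud growth and face opening}
To \emph{grow} $T$ at a bud is to turn that bud into a node carrying two new buds. The labels $h,h+2$ around its stem are then replaced by
\[
h,\ h-1,\ h+1,\ h+3,\ h+2,
\]
so we may let the old corners keep their labels.

A \emph{face opening} (the term is taken from \cite{Fle}) slits a quadrangulation along a path $yxz$. This splits $x$ into two vertices $x,v$ and creates a face $yxzv$. If $x$ is white, the corresponding map gains an edge $yz$ inside a face. If $x$ is black, it is split into two adjacent vertices. Either move affects only vertices that share a face with one fixed vertex.

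\begin{lem}\label{lem:local}
If $T^+$ is obtained by growing $T$ at a bud, then $Q(T^+,i)$ is obtained from $Q(T,i)$ by a face opening.
\end{lem}
\begin{proof}
Let the stem $s$ of the bud have height $h$ and be attached to the vertex $x$, and let $v$ be the new node. By \eqref{eq:above}, an old stem which passes over this visit to $s$ has height at most $h$. The least new label is $h-1$, so such a stem is intercepted by $v$ exactly when its height is $h$. Thus the intercepted stems are those which precede $s$ and have the same destination. Together with $s$ they form a block of $k\ge1$ consecutive edges at $x$, which now end at $v$. No other old edge moves, and $x$ keeps at least two edges, of the tree or of the hexagon.

Deleting the block from $Q(T,i)$ merges $k+1$ faces into one face of degree $2k+4$, and $Q(T^+,i)$ is obtained by placing $v$ in this face. As the result is a quadrangulation, $v$ is joined to every second corner of the face. Its neighbours are therefore the $k$ former neighbours of $x$ and the two neighbours $y,z$ of $x$ which flank the block. This is the opening of $yxz$.
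\end{proof}

\section{Growing random trees, and the maps they encode}\label{sec:growing}

We quote the following result, with the midpoint of the root edge playing the part of the root in \cite{LW}. The limit is the critical binary Galton--Watson tree conditioned to survive; see also \cite[Section 7]{Jan}.

\begin{thm}[{\cite[Theorem 4.1]{LW}}]\label{thm:lw}
There is a sequence $(T_n,n\ge1)$ such that $T_n$ is uniform on $\cT_n$ and $T_{n+1}$ is obtained by growing $T_n$ at a bud. Almost surely, the union $T_\infty$ has a unique infinite simple path $v_0v_1v_2\dots$ whose first edge is the root edge, in one of its two orientations. The third edges at $v_1,v_2,\dots$ lie to the left or right of this path according to independent fair coin tosses.
\end{thm}

For $j\ge1$, let $B_j$ be the finite branch of $T_\infty$ obtained by cutting $v_jv_{j+1}$, with the root edge marked. The $B_j$ increase to $T_\infty$, and each is a branch of $T_n$ for all large $n$.

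Fix the additive constant in the labels of $T_1$, and keep it as the tree grows. Let $U$ be uniform on $\{0,1,2\}$ and independent of the trees, and set
\[
Q_n=Q(T_n,U),\qquad G_n=G(T_n,U).
\]
By Lemma~\ref{lem:local}, each $G_{n+1}$ is a local modification of $G_n$. (In \cite{AB} the hexagon is numbered starting from the minimum label. The arguments below apply to that convention too: they use only that, given the trees, the diagonal of $Q_n$ is uniform.)

Consider one passage of the walk through a finite branch, and let $\lambda(u)$ be the label of the first corner of a node $u$ in it. Going around any branch, including both sides of the edge that holds it, adds $2$ to the label. This is true for a bud, and follows in general by induction, as $-1+2+2-1=2$. Hence the corners of $u$ have labels $\lambda(u),\lambda(u)+2,\lambda(u)+4$. Also, the first and second children of $u$, when they are nodes, have $\lambda$-values $\lambda(u)-1$ and $\lambda(u)+1$.

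\begin{lem}\label{lem:seal}
Let $B$ be a finite branch with top node $v$, and let $u$ be a node of $B$ with $\lambda(u)\ge\lambda(v)+5$. In the closure of any finite tree having $B$ as a branch, all edges at $u$ lead to nodes of $B$. These edges and their cyclic order depend only on $B$.
\end{lem}
\begin{proof}
Take $\lambda(v)=0$. The walk enters $B$ at label $0$ and leaves at label $4$, while the corners of $u$ have labels at least $5$. A stem leaving $u$ seeks a label at least $4$, so by \eqref{eq:above} it is attached before the walk leaves $B$. A stem arriving at $u$ has height at least $6$, so by \eqref{eq:above} it starts after the walk enters $B$. Both kinds of attachment are therefore decided within $B$.
\end{proof}

\begin{prop}\label{prop:as}
Almost surely, the closure rule applied to $T_\infty$ gives a locally finite quadrangulation $Q_\infty$ on the nodes of $T_\infty$, and $Q_n\to Q_\infty$. If $G_\infty$ is the map corresponding to $Q_\infty$, then also $G_n\to G_\infty$ almost surely.
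\end{prop}
\begin{proof}
Define $\lambda$ consistently on all the $B_j$ by setting $\lambda(v_1)=0$. The node $v_j$ is the first or second child of $v_{j+1}$ according to a fair coin toss. So $(\lambda(v_j),j\ge1)$ is a simple random walk, and almost surely it is unbounded below.

Each node $u$ of $T_\infty$ thus lies in some $B_j$ with $\lambda(v_j)\le\lambda(u)-5$. By Lemma~\ref{lem:seal}, for all large $n$ the edges of $Q_n$ at $u$ form a fixed, finite, cyclically ordered list, which the closure rule computes within $B_j$, and they lead to nodes of $T_\infty$. Induction on $R$ gives $Q_n^{<R}=Q_\infty^{<R}$ for all large $n$. The edges of $G_n$ at a black vertex are read from the faces of $Q_n$ around it, so they stabilize too.
\end{proof}

Note that $G_\infty$ is a function of $T_\infty$ alone. It is the map of the same name in \cite{AB}.

\section{Three-connected maps}\label{sec:three}

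Let $E_n$ be the event that $G_n$ is 3-connected, or equivalently that $Q_n$ is irreducible. For $n\ge4$, let $\hat G_n$ be a uniformly random rooted 3-connected map with $n+4$ edges. We first recall why the sampler of \cite{FPS} works.

\begin{lem}\label{lem:count}
Given $E_n$, the map $G_n$ has the law of $\hat G_n$. Moreover, $\p{E_n}\to2^8/3^6$.
\end{lem}
\begin{proof}
Fix a rooted irreducible quadrangulation $Q$ with $n+4$ faces. Its degrees are at least three, so the two faces at any edge together form a hexagon, and deleting the edge leaves an irreducible quadrangulation of that hexagon. By Theorem~\ref{thm:fps}, the pairs $(T,i)$ with $Q(T,i)=Q$ correspond to the edges of $Q$ which share no face with the root edge. There are $(2n+8)-7=2n+1$ of these, whatever $Q$ is. This proves the first claim. By \eqref{eq:tutte},
\[
\p{E_n}=\frac{(2n+1)\,p_{n+4}}{3\,C_{n+1}}\longrightarrow\frac{2^8}{3^6}. \qedhere
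\]
\end{proof}

The next proposition is the heart of the proof, and it concerns only trees. It is a mixing statement in the sense of R\'enyi \cite{Ren}.

\begin{prop}\label{prop:mix}
Let $f_n:\cT_n\to[0,1]$ be functions whose values do not change when the root is moved to another oriented edge. Then $\Cov(f_n(T_n),\one_A)\to0$ for every event $A\in\sigma(T_\infty)$.
\end{prop}
\begin{proof}
Fix a branch $b$ with $k\ge1$ nodes and a marked oriented edge. Say that a rooted tree \emph{displays} $b$ if one of its branches is a copy of $b$, with the root edge as the marked edge. Let $I_n$ be the indicator that $T_n$ displays $b$. Let $F_n$ be the proportion of the $4n+2$ oriented edges at which $T_n$ can be re-rooted so as to display $b$.

Adding a second, uniformly random root to $T_n$ gives a uniform doubly rooted tree, whose law is unchanged when the roots are exchanged. Therefore
\begin{equation}\label{eq:swap}
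\E{f(T_n)\,I_n}=\E{f(T_n)\,F_n}
\end{equation}
for every function $f$ that ignores the position of the root.

Take $n>2k$. A tree displaying $b$ is specified by the complementary branch, so there are $C_{n-k}$ of them. Next suppose that $b$ is displayed at each of two different roots. Any two branches of a tree are nested, are disjoint, or together cover all nodes, so the two copies of $b$ are disjoint. Cutting off the first and shrinking the second to a bud leaves an arbitrary branch with $n-2k$ nodes and one marked bud. There are $(n-2k+1)C_{n-2k}$ of these. Applying \eqref{eq:swap} with $f(T_n)=1$ and with $f(T_n)=F_n$ gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\E{F_n}&=\frac{C_{n-k}}{C_{n+1}}\longrightarrow4^{-k-1},\\
\E{F_n^2}&=\frac{C_{n-k}+(n-2k+1)\,C_{n-2k}}{(4n+2)\,C_{n+1}}\longrightarrow4^{-2k-2}.
\end{aligned}
\end{equation}
So $\Var F_n\to0$, and by \eqref{eq:swap} again,
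\[
|\Cov(f_n(T_n),I_n)|=|\Cov(f_n(T_n),F_n)|\le\sqrt{\Var F_n}\longrightarrow0 .
\]

Almost surely $I_n$ converges to the indicator that $T_\infty$ displays $b$. This is the event $\{B_j=b\}$, where $j$ is the number of nodes on the path from the marked edge to the top of $b$. The proposition thus holds for such events, and for their finite disjoint unions. The $\sigma$-fields $\sigma(B_j)$ increase and generate $\sigma(T_\infty)$, and each $B_j$ takes countably many values. So any $A\in\sigma(T_\infty)$ can be approximated by such a union $A'$ with $\p{A\triangle A'}$ arbitrarily small. Replacing $A$ by $A'$ changes the covariance by at most $\p{A\triangle A'}$, uniformly in $n$.
\end{proof}

\begin{thm}[Addario-Berry \cite{AB}]\label{thm:main}
As $n\to\infty$, the map $\hat G_n$ converges in distribution to $G_\infty$ in the local weak sense. The limit $G_\infty$ is almost surely 3-connected.
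\end{thm}
\begin{proof}
Let $f_n(T)$ be the proportion of the three diagonals that turn the closure of $T$ into an irreducible quadrangulation. This ignores the root of $T$, and $\p{A\cap E_n}=\E{f_n(T_n)\one_A}$ for $A\in\sigma(T_\infty)$. Since $\p{E_n}$ has a positive limit, Proposition~\ref{prop:mix} gives
\begin{equation}\label{eq:key}
\p{A\mid E_n}\longrightarrow\p{A}\qquad\text{for all }A\in\sigma(T_\infty).
\end{equation}
By Lemma~\ref{lem:count}, Proposition~\ref{prop:as} and \eqref{eq:key}, in that order, for any $R$ and $\cS$ we have
\begin{align*}
\p{\hat G_n^{<R}\in\cS}&=\p{G_n^{<R}\in\cS\mid E_n}\\
&=\p{G_\infty^{<R}\in\cS\mid E_n}+o(1)\longrightarrow\p{G_\infty^{<R}\in\cS}.
\end{align*}
This is the first assertion.

The second needs a short argument, since local limits do not always inherit 3-connectivity: long prisms converge to the infinite ladder. Let $A$ be the event that $G_\infty$ has a loop, a multiple edge, or a nonempty finite set of vertices with at most two outside neighbours. On $A$, the same defect appears in $G_n$ for all large $n$, and then $E_n$ fails. Hence $\p{A\mid E_n}\to0$, and $\p{A}=0$ by \eqref{eq:key}. So almost surely $G_\infty$ is simple, and for any vertices $x,y$, all components of $G_\infty-\{x,y\}$ are infinite.

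Now choose $j$ so that $B_j$ contains $x$, $y$ and all their neighbours in $Q_\infty$. Any two black nodes outside $B_j$ are joined by a path of inner edges of $T_\infty$ avoiding $B_j$, and this is a path in $Q_\infty$. Each white vertex on it is a finite face of $G_\infty$ incident to neither $x$ nor $y$. Following the boundaries of these faces joins the two nodes in $G_\infty-\{x,y\}$. Thus one component contains all but finitely many vertices, and it is the only component.
\end{proof}

\section{Questions and remarks}\label{sec:remarks}
\begin{enumerate}
\item The proof of \eqref{eq:key} uses two features of $E_n$: it ignores the root of $Q_n$, and its probability is bounded away from zero. Conditioning $Q_n$ on any other property with these features gives the same local limit. In particular, the value of the constant in \eqref{eq:tutte} matters only for the number $2^8/3^6$.
\item The last paragraph of the proof of Theorem~\ref{thm:main} works with any finite set of vertices in place of $\{x,y\}$. It shows that $G_\infty$ is almost surely one-ended.
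\item Lemma~\ref{lem:local} serves only to show that the growth is local. Neither limit theorem depends on it.
\item The maps $G_n$ are not all 3-connected. Can the maps $\hat G_n$ themselves be coupled, for large $n$, so that each arises from the previous one by adding an edge or splitting a vertex?
\end{enumerate}

\end{document}
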